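\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\numberwithin{equation}{section}
\allowdisplaybreaks[1]

\begin{document}

\title{Moderate deviations for self-normalized sums of heavy-tailed stochastic recursions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\{X_n\}$ be a stationary time series generated by a contracting stochastic recursion, and let $R_n=\sum_{k=1}^nX_k/(\sum_{k=1}^nX_k^2)^{1/2}$. For ARMA processes, GARCH$(1,1)$ processes and Kesten's affine recursion, with finite or infinite variance, we determine the logarithmic asymptotics of $\prob(R_n\ge x_n)$ in the whole range $1\ll x_n\ll\sqrt n$. This extends Shao's theorem for independent variables, and it yields the exact constant in the self-normalized law of the iterated logarithm when the variance is infinite. A general formula for one-dimensional recursions shows that the Gaussian rate can also fail, under any prescribed number of moments, with a transition at $x_n\asymp(\log n)^{1/2}$.
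\newline
\newline
\emph{Keywords and phrases.} Moderate deviations; Self-normalized sums; Stochastic recurrence equations; GARCH; Regular variation
\newline
MSC 2020 \emph{subject classifications.} Primary 60F10; Secondary 60F15, 60G70, 60J05.
\end{abstract}

\section{Introduction}
Let $\{U_n:n\in\Z\}$ be independent copies of a random element $U$, let $\cK\subset\R^d$ be a closed cone, and let $F$ be a measurable map with values in $\cK\times\R$. Consider the stochastic recursion
\begin{align}\label{recursion}
(Z_n,X_n)=F(Z_{n-1},U_n),
\end{align}
with state $Z_n$ and observation $X_n$. We always assume that there is a stationary solution in which $(Z_n,X_n)$ is a function of $\{U_k:k\le n\}$, and $\prob$ and $\E$ refer to this solution. The solution started at $z\in\cK$ is denoted by $(Z^z_n,X^z_n)$, and its law and expectation by $\prob_z$ and $\E_z$. Define
\begin{align*}
S_n=\sum_{k=1}^nX_k,\qquad V_n^2=\sum_{k=1}^nX_k^2\qquad\text{and}\qquad R_n=S_n/V_n,
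\end{align*}
with $0/0=0$. Student's statistic is an increasing function of $R_n$. The standard models for heavy-tailed time series are of the form \eqref{recursion}. They include ARMA processes, the affine recursion of Kesten \cite{Kesten},
\begin{align}\label{SRE}
Z_n=A_nZ_{n-1}+B_n,\qquad X_n=Z_n-\E Z_0,
\end{align}
where $U_n=(A_n,B_n)\in\R^2$ and the centering is omitted if $\E|Z_0|=\infty$, and the GARCH$(1,1)$ process
\begin{align}\label{GARCH}
X_n=Z_{n-1}U_n,\qquad Z_n^2=\omega+\lambda_1X_n^2+\lambda_2Z_{n-1}^2,
\end{align}
where $Z_n\ge0$, $\omega>0$, $\lambda_1,\lambda_2\ge0$, $\E U=0$ and $\E U^2=1$.

For centered i.i.d.\ observations with finite variance, Shao \cite{Shao} proved that
\begin{align}\label{MDP}
\lim_{n\to\infty}x_n^{-2}\log\prob(R_n\ge x_n)=-\beta\qquad\text{whenever }1\ll x_n\ll\sqrt n,
\end{align}
with $\beta=1/2$. Here $u_n\ll v_n$ means $u_n/v_n\to0$. He also proved \eqref{MDP}, with a different $\beta$, in the domain of attraction of a stable law. This identified the constant in the law of the iterated logarithm of Griffin and Kuelbs \cite{GK}, and the tail exponent of the limit law of $R_n$ studied by Logan, Mallows, Rice and Shepp \cite{LMRS}. Gin\'e, G\"otze and Mason \cite{GGM} showed that in the i.i.d.\ case $R_n$ is uniformly sub-Gaussian as soon as it is tight.

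Extending self-normalized moderate deviations to dependent observations is listed as an open problem by Shao and Zhou \cite[Section 7.2]{SZ}. Chen, Shao, Wu and Xu \cite{CSWX}, Gao, Shao and Shi \cite{GSS}, and recently Jirak \cite{Jirak} proved Cram\'er type theorems for sums normalized by blocks, and Fan, Grama, Liu and Shao \cite{FGLS} treated martingales with nearly constant predictable variation. These results control the relative error, which is finer than \eqref{MDP}. However, they require more than two moments, and the block results cover only a small part of the range. For example, \cite{Jirak} assumes four moments and $x_n\le cn^{1/12}$. Faure \cite{Faure} studied self-normalized large deviations of Markov chains at speed $n$. For regularly varying time series with infinite variance, Matsui, Mikosch and Wintenberger \cite{MMW1} found the weak limit of $R_n$. In \cite{MMW2} they showed that this limit has all moments for \eqref{SRE} and \eqref{GARCH}, but that in general clusters of extremes can make its moments infinite. To our knowledge, \eqref{MDP} has not been decided for \eqref{SRE} or \eqref{GARCH}, even when the variance is finite.

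A recursion has two ways of producing the event $\{R_n\ge x\}$. In the first, time is divided into order $x^2$ blocks and every block makes a favorable contribution. This has probability roughly $e^{-\beta x^2}$, where $\beta$ can be read off the joint weak limit of $S_n$ and $V_n$. In the second, the state reaches the typical size of $V_n$, which has some probability $r_n$, and then stays at this height for order $x^2$ steps. Such a long cluster has probability roughly $r_ne^{-\kappa x^2}$ for another constant $\kappa$. If $r_n$ is polynomially small and $\kappa<\beta$, the long cluster takes over at $x\asymp(\log n)^{1/2}$. A threshold of this order is known for random walk in random scenery \cite{FSZ,Peretz}, and in \cite{Jirak} long stretches of large values are shown to slow the Wasserstein convergence of $R_n$.

We prove that for one-dimensional recursions the better of these two strategies is optimal. In any dimension we prove \eqref{MDP} whenever $\beta\le\kappa$, and we then compare $\beta$ and $\kappa$ for the three models above.

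\section{Main results}
Write $p(u)=\prob(|Z_0|>u)$. We work under the following assumptions.
\begin{enumerate}[label=(A\arabic*)]
\item There are $q\in(0,1]$, $\rho\in(0,1)$ and $C$ such that for all $z,z'\in\cK$ and $n\ge1$,
\[
\E|Z_n^z-Z_n^{z'}|^q+\E|X_n^z-X_n^{z'}|^q\le C\rho^n|z-z'|^q.
\]
\item For every $\eta>0$ there are $N$ and $K$ such that $\sup_z\prob_z(|Z_N|>K(1+V_N))\le\eta$.
\item There is a regularly varying sequence $a_n$ of index $\gamma\ge1/2$ such that $r_n=np(a_n)$ is bounded and $(S_n/a_n,V_n^2/a_n^2)\xrightarrow{d}(\xi,\zeta)$, with $\zeta>0$ a.s.
\end{enumerate}
The first is a geometric moment contraction, as in \cite{WS}. The second says that a large state is visible in the observations. For $b>0$ define
\begin{align*}
g(x)=2x-x^2,\qquad G_n=G_n(b)=\sum_{k=1}^ng(bX_k)=2bS_n-b^2V_n^2,\qquad W=2\xi-\zeta.
\end{align*}
The two exponents are
\begin{align*}
\beta=\sup\big\{t\ge0:\E e^{tW}\le1\big\},\qquad
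\kappa=\sup\Big\{t\ge0:\sup_n\limsup_{b\downarrow0}\sup_z\E_ze^{tG_n(b)}<\infty\Big\}.
\end{align*}
If $\xi\sim N(0,\sigma^2)$ and $\zeta$ is constant, then $\beta=\zeta/(2\sigma^2)$ is the Gaussian rate.

\begin{theorem}\label{general}
Assume (A1)--(A3). Then $\beta,\kappa\in(0,\infty]$ and the following hold.
\begin{enumerate}
\item For every $t<\beta\wedge\kappa$ there are $c,C>0$ such that for all $n\ge1$ and $x>0$,
\begin{align}\label{upperbound}
\prob\Big(\max_{n\le k\le2n}R_k\ge x\Big)\le Ce^{-tx^2}+Ce^{-cn}.
\end{align}
\item For every $t>\beta$ there is $c>0$ such that for $1\le x\le c\sqrt n$,
\begin{align}\label{lowerbound}
\prob(R_n\ge x)\ge ce^{-tx^2}.
\end{align}
\item If $\beta\le\kappa$, then \eqref{MDP} holds, $x^{-2}\log\prob(\xi/\sqrt\zeta\ge x)\to-\beta$ as $x\to\infty$, and
\begin{align}\label{LIL}
\limsup_{n\to\infty}\frac{R_n}{\sqrt{\log\log n}}=\beta^{-1/2}\qquad\text{a.s.}
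\end{align}
\end{enumerate}
\end{theorem}
Since $|R_n|\le\sqrt n$, applying \eqref{upperbound} to $X$ and $-X$ shows that $\sup_n\E e^{cR_n^2}<\infty$ for some $c>0$ under (A1)--(A3) alone.

To compute $\kappa$ we need the recursion to be homogeneous at infinity.
\begin{enumerate}[label=(A\arabic*),start=4]
\item There are a measurable map $H$ with values in $\cK\times\R$ and a finite measurable function $K$ such that $H(sz,u)=sH(z,u)$ for $s\ge0$, $H(\cdot,u)$ is $K(u)$-Lipschitz, and $\sup_z|F(z,u)-H(z,u)|\le K(u)$.
\end{enumerate}
We call $(\hat Z_n,\hat X_n)=H(\hat Z_{n-1},U_n)$ the homogeneous chain, write $P_y$ and $E_y$ when it starts at $y$, and set $\Gamma_n=\sum_{k=1}^ng(\hat X_k)$. We will see in Lemma \ref{kappa-lemma} that
\begin{align}\label{kappa}
\kappa=\sup\Big\{t\ge0:\sup_{n,y}E_ye^{t\Gamma_n}<\infty\Big\}.
\end{align}
The next theorem closes the gap between \eqref{upperbound} and \eqref{lowerbound} in dimension one.

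\begin{theorem}\label{scalar}
Let $\cK=\R$ or $\cK=[0,\infty)$, and assume (A1)--(A4). Suppose that $p$ is regularly varying with negative index, that $\prob(|X_1|>u)=O(p(u))$, and that from every $y\ne0$ the chain $\hat Z$ visits every nonempty open interval of $\cK$ with positive probability.
\begin{enumerate}
\item If $\liminf r_n>0$, then $\beta\le\kappa$.
\item If $\beta<\infty$ and $1\ll x_n\ll\sqrt n$, then
\begin{align}\label{crossover}
-\log\prob(R_n\ge x_n)\sim\min\big\{\beta x_n^2,\ \kappa x_n^2+\log(1/r_n)\big\}.
\end{align}
\end{enumerate}
\end{theorem}

We turn to the models. For \eqref{GARCH} put $A=(\lambda_1U^2+\lambda_2)^{1/2}$. For $\alpha>0$, we say that Kesten's condition $(K_\alpha)$ holds if $A\ne0$ a.s., $\log|A|$ is non-arithmetic, $\E|A|^\alpha=1$ and $\E|A|^\alpha\log^+|A|<\infty$. For \eqref{SRE} the condition also requires that $\E|B|^\alpha<\infty$, and that either $A,B\ge0$ a.s.\ or $\prob(A<0)>0$. In \eqref{SRE} we always exclude the degenerate case in which $Az+B=z$ a.s.\ for some $z$.

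\begin{theorem}\label{models}
Assumptions (A1)--(A4) hold and $\beta\le\kappa$, so that \eqref{MDP} and \eqref{LIL} hold, in each of the following cases.
\begin{enumerate}
\item The process \eqref{GARCH}, if $\lambda_1+\lambda_2<1$ or if $(K_\alpha)$ holds with $\alpha\in(0,2]$. Here $\beta=1/2$ when $\lambda_1+\lambda_2\le1$.
\item The process \eqref{SRE}, if $(K_\alpha)$ holds with $\alpha\in(0,2)\setminus\{1\}$.
\item The process \eqref{SRE} with $\E A\ge0$, if $\E A^2<1$ and $\E B^2<\infty$, or if $(K_2)$ holds. Here
\begin{align}\label{betaSRE}
\beta=\frac{1-\E A}{2(1+\E A)}.
\end{align}
\item A causal ARMA process whose noise is centered with finite positive variance, or is regularly varying with index $\alpha\in(0,2)\setminus\{1\}$ and centered when $\alpha>1$.
\end{enumerate}
Moreover, if \eqref{SRE} satisfies $(K_\alpha)$ with $\alpha>2$, then, whatever the sign of $\E A$, \eqref{betaSRE} holds and
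\begin{align}\label{transition}
-\log\prob(R_n\ge x_n)\sim\min\Big\{\beta x_n^2,\ \kappa x_n^2+\Big(\frac\alpha2-1\Big)\log n\Big\}\qquad\text{for }1\ll x_n\ll\sqrt n.
\end{align}
There are such recursions with $\alpha$ arbitrarily large and $\kappa<\beta/2$.
\end{theorem}

\begin{remark}
For $\alpha<2$, the law of $(\xi,\zeta)$, and hence $\beta$, is given by Lemma \ref{stable-lemma}. In the setting of \cite{MMW1,MMW2} this law is expressed through the spectral cluster process $\{Q_k\}$. The L\'evy--Khintchine formula then shows that $\beta$ is the supremum of all $t\ge0$ with
\begin{align*}
\int_0^\infty\E\Big[e^{t\sum_kg(yQ_k)}-1-2ty\1\{\alpha>1\}\sum_kQ_k\Big]\frac{dy}{y^{1+\alpha}}\le0.
\end{align*}
Clusters consisting of one point give the constant of \cite{Shao}.
\end{remark}

\begin{remark}
If $d\ge2$ and $\kappa<\beta$, we obtain only the bounds \eqref{upperbound} and \eqref{lowerbound}. The index $\alpha=1$ is excluded in cases 2 and 4 because (A3) may then fail for lack of centering.
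\end{remark}

Section \ref{moment-section} develops exponential moment estimates for $G_n$. Sections \ref{upper-section} and \ref{lower-section} contain the two halves of Theorem \ref{general}. In Section \ref{cluster-section} we construct long clusters, and Theorems \ref{scalar} and \ref{models} are proved in Sections \ref{scalar-section} and \ref{model-section}.

\section{Exponential moments}\label{moment-section}
Assumptions (A1)--(A3) are in force until Section \ref{model-section}. As in \cite{Shao}, we linearize the ratio by means of
\begin{align}\label{variational}
(R_n^+)^2=\sup_{b>0}G_n(b).
\end{align}
We may take $a_n$ strictly increasing. The time scale attached to $b$ is $m=m(b)=\min\{n:a_n\ge1/b\}$. It is regularly varying in $1/b$ with index $1/\gamma$, and $ba_m\to1$ as $b\downarrow0$. Since $r_n$ is bounded,
\begin{align}\label{rare}
\limsup_{b\downarrow0}m\,p(\eps/b)<\infty\qquad\text{for every }\eps>0.
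\end{align}
We write $G_n^*=\max_{0\le k\le n}G_k$. Since $g\le1$, the process $G$ increases by at most one in each step. The phrase ``for small $b$'' allows the threshold to depend on the parameters fixed before it. Constants $c,C>0$ may depend on these parameters, but not on $b$, $n$ or $z$.

\subsection{Coupling}
\begin{lemma}\label{coupling-lemma}
Fix $K\in\N$ and $\eta>0$.
\begin{enumerate}[label=(\roman*)]
\item The laws of $(bS_k,bV_k)$ under $\prob_z$, for $b\le1$, $b|z|\le K$ and $k\le Km$, are tight.
\item Let $b\to0$ and $\ell/m\to K$. Then $bZ_\ell\to0$ in $\prob_z$-probability, uniformly in $b|z|\le1$. If also $bz\to0$, then under $\prob_z$
\begin{align}\label{blocks}
G_\ell\xrightarrow{d}2K^\gamma\xi-K^{2\gamma}\zeta\overset{d}{=}W_1+\dots+W_K,
\end{align}
where the $W_i$ are independent copies of $W$.
\item There are $\eps,\delta>0$ such that for small $b$ and $b|z|\le\eps$,
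\[
\prob_z\Big(\max_{k\le\delta m}b(|S_k|+V_k)>1/5\Big)\le\eta.
\]
Outside this event $\max_{k\le\delta m}|G_k|<1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta=\sum_{k\ge1}(|Z_k^z-Z_k|+|X_k^z-X_k|)$. For all $k\ge1$, starting at $z$ instead of $Z_0$ changes each of $Z_k$, $S_k$ and $V_k$ by at most $\Delta$. By (A1),
\begin{align}\label{Delta}
\E[\Delta^q\mid Z_0]\le C|z-Z_0|^q.
\end{align}
Together with (A3), this gives (i) and the convergence in \eqref{blocks}. The claim about $Z_\ell$ follows directly from (A1). By the Markov property and the case $K=1$, the increments of $G$ over $K$ consecutive blocks of length $m$ converge jointly to $(W_1,\dots,W_K)$. This gives the identity in law.

For (iii), let $\eta'=\min\{\eta/4,1/15\}$. The variables $S_k/a_k$ and $V_k/a_k$ are tight, and $ba_{\lfloor\delta m\rfloor}\to\delta^\gamma$. By \eqref{Delta}, there are therefore $\eps',\delta'>0$ such that for small $b$
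\begin{align}\label{onetime}
\prob_z(b|S_k|>\eta')+\prob_z(bV_k>\eta')\le\eta'\qquad\text{for }b|z|\le\eps',\ k\le\delta'm.
\end{align}
By \eqref{rare} and \eqref{Delta}, we can choose $\eps\le\eps'$ and $\delta\le\delta'$ so that $\prob_z(\max_{k\le\ell}b|Z_k|>\eps')\le\eta'$ for $b|z|\le\eps$, where $\ell=\lfloor\delta m\rfloor$. Let $\tau$ be the first time that $b|S_k|>2\eta'$. On $\{\tau\le\ell,\ b|Z_\tau|\le\eps'\}$, the conditional probability of $\{b|S_\ell|>\eta'\}$ is at least $1/2$ by \eqref{onetime}. Hence $\prob_z(\tau\le\ell)\le3\eta'$. Adding $\prob_z(bV_\ell>\eta')\le\eta'$ gives (iii).
\end{proof}

\subsection{Estimates on one block}
For $\eps>0$ define the time of the first large value,
\begin{align*}
T=T_\eps=\inf\{k\ge0:b|Z_k|>\eps\}\wedge\inf\{k\ge1:b|X_k|>\eps\}.
\end{align*}
The classical John--Nirenberg argument controls $G$ before time $T$. A maximum over the empty set is taken to be zero.

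\begin{lemma}\label{low-lemma}
For every $t>0$, all sufficiently small $\eps>0$ and every $K\in\N$,
\[
\limsup_{b\downarrow0}\sup_z\E_z\exp\Big(t\max_{k<T,\,k\le Km}|G_k|\Big)<\infty.
\]
\end{lemma}
\begin{proof}
Apply Lemma \ref{coupling-lemma}(iii) with $\eta=e^{-2t}/2$, and decrease $\eps$ so that $\eps\le1/3$. The increments of $G$ before $T$ are then smaller than one in absolute value. Consider the successive times at which $G$ has moved by at least one since the previous such time. A move completed before $T$ has size less than two. A move started before $T$ is completed within $\delta m$ steps with conditional probability at most $\eta$. Thus $\prob_z(\max_{k<T,\,k\le\delta m}|G_k|\ge2j)\le\eta^j$. This proves the bound with $\delta$ in place of $K$, and the Markov property extends it to $K$.
\end{proof}

For the large values we use the Cauchy--Schwarz inequality, as in \cite{Shao,Peretz}. It bounds their contribution in terms of the time that they occupy:
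\begin{align}\label{CS}
G_N\le2\sqrt N\,bV_N-b^2V_N^2\le2N-b^2V_N^2/2.
\end{align}

\begin{lemma}\label{return-lemma}
\begin{enumerate}[label=(\roman*)]
\item Given $\eta,\eps>0$, there is $C_0$ such that for every $L\ge2$, $N=\lceil C_0\log L\rceil$ and small $b$, we have $\sup_z\prob_z(bV_N\le L,\ b|Z_N|>\eps)\le\eta$.
\item Let $0<t<\kappa$. There is $M$ with the following property. For all $\eta,\eps>0$ there is $N$ such that for small $b$,
\begin{align}\label{return}
\sup_z\E_ze^{tG_N}\le M\qquad\text{and}\qquad\sup_z\E_z\big[e^{tG_N};\,b|Z_N|>\eps\big]\le\eta.
\end{align}
\end{enumerate}
\end{lemma}
\begin{proof}
Take $N_1$ and $K$ from (A2) for $\eta/3$. If $N\ge N_1$, $b\le1$ and $bV_N\le L$, then $b|Z_{N_1}|\le2KL$ outside an event of probability $\eta/3$. For $b|z'|\le2KL$ and $k=N-N_1$, (A1) gives
\[
\prob(b|Z_k^{z'}|>\eps)\le C\rho^k(4KL/\eps)^q+\prob(b|Z_k^0|>\eps/2).
\]
The first term is at most $\eta/3$ if $C_0$ is large, and the second tends to zero with $b$. This proves (i).

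For (ii), fix $t'\in(t,\kappa)$. By the definition of $\kappa$ there is $M\ge1$ such that, for each $N$, we have $\sup_z\E_ze^{t'G_N}\le M$ for small $b$. This implies the first bound. Apply (i) with $\eta'$ in place of $\eta$. By \eqref{CS} and H\"older's inequality,
\[
\E_z\big[e^{tG_N};\,b|Z_N|>\eps\big]\le e^{t(2N-L^2/2)}+M(\eta')^{1-t/t'}.
\]
Choose $\eta'$ small and then $L$ large.
\end{proof}

\begin{lemma}\label{block-lemma}
For $0<t<\kappa$ and $K\in\N$ we have $\limsup_{b\downarrow0}\sup_z\E_ze^{tG^*_{Km}}<\infty$. Moreover $\kappa>0$, $\beta>0$, and $\E e^{tW}<1$ for $0<t<\beta$.
\end{lemma}
\begin{proof}
Take $M$ from Lemma \ref{return-lemma}, and take $\eps,\delta$ from Lemma \ref{coupling-lemma}(iii) for some $\eta_0\le e^{-2t}/(4M)$. Then choose $N$ so that \eqref{return} holds with $\eta=1/4$. With $n=\lfloor\delta m\rfloor$, define the finite numbers
\[
u=\sup_z\E_ze^{tG_n^*}\qquad\text{and}\qquad v=\sup_{b|z|\le\eps}\E_ze^{tG_n^*}.
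\]
We apply the Markov property at the first time that $G\ge1$, and separately at time $N$, and get
\[
v\le e^t+\eta_0e^{2t}u\qquad\text{and}\qquad u\le e^{tN}+Mv+u/4.
\]
Hence $u\le2(e^{tN}+Me^t)$ for small $b$. The first claim follows, because $\sup_z\E_ze^{tG_n^*}$ is submultiplicative in $n$.

To see that $\kappa>0$, run the same argument with $M=2$ and $\eta_0=e^{-2}/8$. Use Lemma \ref{return-lemma}(i) with $\eta=1/10$, and put $t=1/L$. If $L$ is large, then $e^{tG_N}\le e^{N/L}\le2$, and by \eqref{CS} the second expectation in \eqref{return} is at most $e^{2N/L-L/2}+1/5\le1/4$. Thus $u$ is again bounded, and $\kappa\ge1/L$.

By Fatou's lemma, $\E e^{tW}<\infty$ for $0<t<\kappa$. By \eqref{blocks}, the average of $W_1,\dots,W_K$ has the law of $K^{2\gamma-1}(2K^{-\gamma}\xi-\zeta)$. Since $\gamma\ge1/2$ and $\zeta>0$, the law of large numbers forces $\E W\in[-\infty,0)$. Therefore $\beta>0$, and the last claim follows from strict convexity.
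\end{proof}

\section{Proof of the upper bound \eqref{upperbound}}\label{upper-section}
We restrict the supremum in \eqref{variational} to a geometric sequence and take a union bound. The next two lemmas make this bound summable, the first for $m\le2n$ and the second for $m>2n$.

\begin{lemma}\label{decay-lemma}
For small $b$ and all $n\ge0$ the following hold.
\begin{enumerate}[label=(\roman*)]
\item If $0<t<\beta\wedge\kappa$, then $\sup_z\E_z\sup_{k\ge n}e^{tG_k}\le Ce^{-cn/m}$.
\item If $0<t<\beta$ and $\eps$ is sufficiently small, then $\sup_z\E_z[e^{tG_n};\,T>n]\le Ce^{-cn/m}$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{count-lemma}
For small $b$ and $1\le n\le m$, we have $\prob(G_n^*\ge1)\le Cn/m$.
\end{lemma}

\begin{proof}[Proof of \eqref{upperbound}]
Fix $0<t<\beta\wedge\kappa$, $\theta\in(0,1)$ and a small $b_0$. Let $b_j=\theta^jb_0$ and $m_j=m(b_j)$. Since $m_{j+1}/m_j\to\theta^{-1/\gamma}>1$,
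\begin{align}\label{summable}
\sup_n\sum_{j\ge0}(n/m_j)^se^{-cn/m_j}<\infty\qquad\text{for all }s,c>0.
\end{align}
Suppose that $R_k\ge x$, and let $b^*=S_k/V_k^2$. For $b\le b^*$ we have $G_k(b)\ge bS_k\ge(b/b^*)x^2$. So either $b^*>b_0$ and $G_k(b_0)\ge0$, or $G_k(b_j)\ge\theta x^2$ for some $j$. Applying Lemma \ref{decay-lemma}(i) to the first alternative gives, with $y=\theta x^2$,
\begin{align}\label{union}
\prob\Big(\max_{n\le k\le2n}R_k\ge x\Big)\le Ce^{-cn}+\sum_{j\ge0}\prob\Big(\max_{n\le k\le2n}G_k(b_j)\ge y\Big).
\end{align}
We may assume that $y\ge2$. If $m_j\le2n$, the $j$th term is at most $Ce^{-cn/m_j}e^{-ty}$ by Lemma \ref{decay-lemma}(i). If $m_j>2n$, we stop at the first time that $G\ge1$ and bound the term by
\[
\prob(G_{2n}^*\ge1)\sup_z\prob_z\Big(\sup_{k\ge0}G_k\ge y-2\Big)\le C\frac n{m_j}e^{-ty}.
\]
By \eqref{summable}, the sum in \eqref{union} is at most $Ce^{-t\theta x^2}$. The number $t\theta$ can be any point of $(0,\beta\wedge\kappa)$.
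\end{proof}

It remains to prove the two lemmas.

\begin{proof}[Proof of Lemma \ref{decay-lemma}]
Let $\lambda=\E e^{tW}<1$. For (i), take $M$ from Lemma \ref{return-lemma} and choose $K$ with $2M\lambda^K\le1/4$. Lemma \ref{block-lemma}, applied to a larger value of $t$, shows that $e^{tG_{Km}}$ is uniformly integrable. Its expectation is thus bounded by some $M'$, and by \eqref{blocks} it tends to $\lambda^K$ whenever $b\to0$ and $bz\to0$. Consequently there is $\eps>0$ such that $\E_ze^{tG_{Km}}\le2\lambda^K$ for small $b$ and $b|z|\le\eps$. Take $N$ from \eqref{return} for this $\eps$ and $\eta=1/(4M')$, and let $\ell=N+Km$. Then
\[
\sup_z\E_ze^{tG_\ell}\le2M\lambda^K+\eta M'\le1/2.
\]
By the Markov property and Lemma \ref{block-lemma}, $\E_z\max_{i\ell\le k\le(i+1)\ell}e^{tG_k}\le C2^{-i}$. Summing over $i\ge\lfloor n/\ell\rfloor$ proves (i).

For (ii), we claim that $\sup_z\E_z[e^{tG_m};T_\eps>m]\le(1+\lambda)/2$ for some $\eps>0$ and small $b$. Otherwise the inequality fails along a sequence with $\eps\to0$, $b\to0$ and $b|z|\le\eps$. Since $T_\eps$ is increasing in $\eps$, Lemma \ref{low-lemma} shows that the variables $e^{tG_m}\1\{T_\eps>m\}$ are bounded in $L^2$ along this sequence. By \eqref{blocks} the upper limit of their expectations is at most $\lambda$, a contradiction. The claim persists for smaller $\eps$. We iterate it $\lfloor n/m\rfloor$ times and use Lemma \ref{low-lemma} on the last incomplete block.
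\end{proof}

\begin{proof}[Proof of Lemma \ref{count-lemma}]
Take $\eps,\delta$ from Lemma \ref{coupling-lemma}(iii) for $\eta=1/2$. Let $\sigma_0=0$, and let $\sigma_{j+1}$ be the first $k>\sigma_j$ with $b|S_k-S_{\sigma_j}|\ge1/4$. We count the indices $j$ with $\sigma_j\le m$. By \eqref{rare}, the expected number of those with $b|Z_{\sigma_j}|>\eps$ is bounded. For each of the others, $\sigma_{j+1}-\sigma_j>\delta m$ with conditional probability at least $1/2$, and this can happen at most $1+1/\delta$ times. So the expected total count is bounded.

If $G$ rises by one above its initial value during a block $(in,(i+1)n]$, then $bS$ rises by at least $1/2$, and the block contains some $\sigma_j$. By stationarity, $\lfloor m/n\rfloor\prob(G_n^*\ge1)\le C$.
\end{proof}

\section{Proof of the lower bound \eqref{lowerbound} and of \eqref{LIL}}\label{lower-section}
Fix $t>t_1>\beta$. There are $K\in\N$ and $h>0$ such that
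\[
\prob(W_1+\dots+W_K>h)>2e^{-th}.
\]
Indeed, otherwise $(\E e^{t_1W})^K$ would be bounded in $K$, whereas $\E e^{t_1W}>1$. By Lemma \ref{coupling-lemma}(ii), there is $\eps>0$ such that for small $b$,
\begin{align}\label{goodblock}
\prob_z(G_\ell>h,\ b|Z_\ell|\le\eps)\ge e^{-th}\qquad\text{for }b|z|\le\eps,\ Km\le\ell\le Km+K.
\end{align}
Let $1\le y\le cn$ with $c$ small. Put $J=\lceil y/h\rceil$, $m=\lfloor n/(JK)\rfloor$ and $b=b(n,y)=1/a_m$. We divide $[0,n]$ into $J$ blocks with lengths in $[Km,Km+K]$ and apply \eqref{goodblock} to each of them. This gives
\begin{align}\label{lowerG}
\prob_z(G_n(b)\ge y)\ge e^{-t(y+h)}\qquad\text{for }b|z|\le\eps.
\end{align}
For small $c$ we also have $\prob(b|Z_0|\le\eps)\ge1/2$. Taking $y=x^2$ and using \eqref{variational} proves \eqref{lowerbound}.

Now assume that $\beta\le\kappa$. Then \eqref{upperbound} and \eqref{lowerbound} imply \eqref{MDP}. Letting $n\to\infty$ in both bounds with $x$ fixed gives the tail of $\xi/\sqrt\zeta$. The upper bound in \eqref{LIL} follows from \eqref{upperbound} with $n=2^j$ and the Borel--Cantelli lemma. If $\beta=\infty$, the lower bound follows from the tightness of $R_n$.

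Suppose that $\beta<t<\infty$ and fix $s>1$. For large $j$ let
\[
n_j=\lfloor\exp(j^s)\rfloor,\qquad y_j=t^{-1}\log j,\qquad b_j=b(n_j-n_{j-1},y_j).
\]
Since $n_{j-1}/m(b_j)\to0$, the events $\mathcal E_j=\{b_j|Z_{n_{j-1}}|\le\eps,\ G_{n_{j-1}}(b_j)\ge-1\}$ have probability tending to one. Hence $\sum_{j\le J}j^{-1}\1_{\mathcal E_j}/\log J\to1$ in probability, and so $\sum_jj^{-1}\1_{\mathcal E_j}=\infty$ a.s. By \eqref{lowerG}, given the past up to time $n_{j-1}$, the event $\{G_{n_j}(b_j)\ge y_j-1\}$ has probability at least $cj^{-1}\1_{\mathcal E_j}$. By the conditional Borel--Cantelli lemma it occurs infinitely often. As $\log\log n_j\sim s\log j$, the upper limit in \eqref{LIL} is at least $(st)^{-1/2}$. Letting $s\downarrow1$ and $t\downarrow\beta$ completes the proof of Theorem \ref{general}.

\section{Long clusters}\label{cluster-section}
In this section we also assume (A4). Induction on $k$ shows that
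\begin{align}\label{approx}
\sup_z\big|(bZ_k^z,bX_k^z)-(\hat Z_k^{bz},\hat X_k^{bz})\big|\le bK_k,
\end{align}
where $K_k$ is a finite function of $U_1,\dots,U_k$.

\begin{lemma}\label{kappa-lemma}
The identity \eqref{kappa} holds, and $\sum_k|\hat X_k|<\infty$ $P_y$-a.s.\ for every $y$.
\end{lemma}
\begin{proof}
For $t>0$ the function $e^{tg}$ is bounded and Lipschitz. Thus \eqref{approx} gives $\sup_z\E_ze^{tG_n(b)}\to\sup_yE_ye^{t\Gamma_n}$ as $b\downarrow0$, which proves \eqref{kappa}. It also gives $\hat X_k^y=\lim_{b\downarrow0}b(X_k^{y/b}-X_k^0)$, so $E_y|\hat X_k|^q\le C\rho^k|y|^q$ by (A1) and Fatou's lemma.
\end{proof}

From now on $\cK=\R$ or $\cK=[0,\infty)$, and $D_L=\{y\in\cK:1/L\le|y|\le L\}$. We first show that the exponent $\kappa$ is attained by paths that start and end in a fixed compact set.

\begin{lemma}\label{compact-lemma}
Let $t>\kappa$. For all large $L$, the function
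\[
\pi(h)=\sup_{y\in D_L}P_y(\Gamma_k\ge h\text{ and }\hat Z_k\in D_L\text{ for some }k\ge0)
\]
satisfies $\limsup_{h\to\infty}e^{th}\pi(h)=\infty$.
\end{lemma}
\begin{proof}
Fix $t_1\in(\kappa,t)$. Start the homogeneous chain at a point of $\{-1,1\}\cap\cK$ and multiply it by $s>0$. The inequality $\sum_{i\le k}g(s\hat X_i)\ge1$ requires that some $\hat X_i$ with $i\le k$ is nonzero. If $\hat X_I$ is the first such term and $\Sigma=\sum_i|\hat X_i|$, it also requires $1/(2\Sigma)\le s\le2\Sigma/\hat X_I^2$. Hence for large $L$,
\begin{align}\label{outside}
P_y\Big(\sup_k\Gamma_k\ge1\Big)\le e^{-2t_1}/2\qquad\text{for }y\notin D_L.
\end{align}
Let $\sigma_0=0$, let $\sigma_{j+1}$ be the first $k>\sigma_j$ with $\Gamma_k\ge\Gamma_{\sigma_j}+1$, and put $w_j=\exp(t_1\Gamma_{\sigma_j})\1\{\sigma_j<\infty\}$. The increments $\Gamma_{\sigma_{j+1}}-\Gamma_{\sigma_j}$ lie in $[1,2)$, so \eqref{outside} gives
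\begin{align}\label{ladder}
E_yw_{j+1}\le e^{2t_1}E_y[w_j;\,\hat Z_{\sigma_j}\in D_L]+\tfrac12E_yw_j.
\end{align}
Suppose that $\pi(h)=O(e^{-th})$. Each interval $[h,h+1)$ contains at most one of the values $\Gamma_{\sigma_j}$. Thus for $y\in D_L$,
\[
\sum_jE_y[w_j;\,\hat Z_{\sigma_j}\in D_L]\le\sum_{h=0}^\infty e^{t_1(h+1)}\pi(h)<\infty,
\]
and summing \eqref{ladder} shows that $E_y\sum_jw_j\le C$ on $D_L$. Let $u_J=\sup_yE_y\sum_{j\le J}w_j<\infty$. By \eqref{outside} we have $u_J\le\max\{C,1+u_J/2\}$, so $u_J$ is bounded in $J$. Since $e^{t_1\Gamma_n}\le e^{t_1}\sum_jw_j$, this contradicts \eqref{kappa}.
\end{proof}

For the remaining lemmas we assume all the hypotheses of Theorem \ref{scalar}.

\begin{lemma}\label{loop-lemma}
Let $t>\kappa$. For all large $L$ there are $N$ and $h>0$ such that for small $b$ and $bz\in D_{2L}$,
\[
\prob_z(G_k>h\text{ and }bZ_k\in D_{2L}\text{ for some }k\le N)\ge e^{-th}.
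\]
\end{lemma}
\begin{proof}
Fix $t_1\in(\kappa,t)$ and $s_0\in(1/2,1)$ with $s_0t>t_1$. Choose finitely many open intervals so that, for each $y^*\in D_L$, the set $\{sy^*:s_0<s<1\}$ contains one of them. Let $O$ be one of these intervals. For each $y\in D_{2L}$, the hypothesis on $\hat Z$ provides $k$ and $c>0$ with
\[
P_y(\hat Z_k\in O,\ \Gamma_k>-1/c)>c.
\]
This probability is lower semicontinuous in $y$. By compactness we may use one value of $c$, and values $k\le N_1$, for all $y$ and $O$.

By Lemma \ref{compact-lemma}, there are arbitrarily large $h_0$ for which some $y^*\in D_L$ and some $N_0$ satisfy
\[
P_{y^*}(\Gamma_k\ge h_0\text{ and }\hat Z_k\in D_L\text{ for some }k\le N_0)>e^{-t_1h_0}.
\]
We have $g(sx)\ge sg(x)$ for $0<s<1$. So if the chain starts at $sy^*$ with $s_0<s<1$, the same innovations lead to $\Gamma_k>s_0h_0$, with $\hat Z_k$ in the interior of $D_{2L}$. Put $h=s_0h_0-1/c$ and $N=N_0+N_1$. If $h_0$ is large, then $h>0$, and for all $y\in D_{2L}$
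\[
P_y(\Gamma_k>h\text{ and }\hat Z_k\in\operatorname{int}D_{2L}\text{ for some }k\le N)\ge ce^{-t_1h_0}>e^{-th}.
\]
This event is defined by an open set of paths. If the lemma failed along a sequence with $b\to0$ and $bz\to y\in D_{2L}$, then \eqref{approx} and Fatou's lemma would contradict the last display.
\end{proof}

Comparing with the stationary solution on the event $\{|Z_0|\le u\}$, and using (A1) and regular variation, we obtain for fixed $K$
\begin{align}\label{exceed}
\prob_z(|Z_k|\vee|X_k|>u)\le C(\rho^k+p(u))\qquad\text{for }k\ge1,\ u\ge1,\ |z|\le Ku.
\end{align}

\begin{lemma}\label{cluster-lemma}
Let $t>\kappa$ and $M>0$. There are $s\in(0,1)$, $c>0$ and $y_0$ with the following property. If $b=s/a_n$, $y_0\le y\le cn$, $r_n\ge e^{-My}$ and $n\le\ell\le m(b)$, then
\[
\prob(G_\ell(b)\ge y)\ge cr_ne^{-ty}.
\]
\end{lemma}
\begin{proof}
Choose $t_1>\kappa$ and $\eta>0$ with $t_1(1+\eta)\le t$. By taking $y_0$ large we may assume that $n$ is large. Fix $K_0>1$ with $p(K_0a_n)\le p(a_n)/2$, and let $\tau$ be the first $k\ge0$ with $a_n<|Z_k|\le K_0a_n$. The expected number of such $k\le n/2$ is at least $r_n/4$. By \eqref{exceed} and the boundedness of $r_n$, it is at most $C\prob(\tau\le n/2)$. Hence $\prob(\tau\le n/2)\ge c_1r_n$ for some $c_1>0$.

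Take $\eps\le1/3$ from Lemma \ref{low-lemma} for the exponent $(M+1)/\eta$, and let $b=\eps/(Ka_n)$ with $K\ge K_0$. Then $m\ge n$. By regular variation we can fix $K$ so large that $\prob(T\le n)\le c_1r_n/4$. For $y\ge y_0$, Lemma \ref{low-lemma} gives
\[
\prob\Big(\max_{k<T,\,k\le n}|G_k|>\eta y\Big)\le Ce^{-(M+1)y}\le c_1r_n/4.
\]
So with probability at least $c_1r_n/2$ we have
\begin{align}\label{enter}
\tau\le n/2,\qquad G_\tau\ge-\eta y\qquad\text{and}\qquad\eps/K\le b|Z_\tau|\le\eps.
\end{align}
Take $N$ and $h$ from Lemma \ref{loop-lemma} for $t_1$ and a large $L\ge K/\eps$. By Lemma \ref{coupling-lemma}(i), there is $C_1$ such that $\prob_z(G_k\ge-C_1)\ge1/2$ for $bz\in D_{2L}$ and $k\le m$. On the event \eqref{enter}, we repeat the event of Lemma \ref{loop-lemma} a total of $J=\lceil((1+\eta)y+C_1)/h\rceil$ times. This takes at most $JN\le n/2$ steps if $c$ is small. We then require $G$ to lose at most $C_1$ by time $\ell$. The strong Markov property gives $\prob(G_\ell\ge y)\ge c_1r_ne^{-t_1hJ}/4\ge cr_ne^{-ty}$.
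\end{proof}

\section{Proof of Theorem \ref{scalar}}\label{scalar-section}
Suppose first that $\liminf r_n>0$, and let $t>\kappa$. Apply Lemma \ref{cluster-lemma} with $M=1$, $\ell=m$ and a fixed large $y$, and let $n\to\infty$. Since $G_m\xrightarrow{d}W$, we get $\prob(W\ge y)\ge ce^{-ty}$ for all large $y$. Thus $\E e^{tW}=\infty$ and $\beta\le t$. This proves the first part.

We turn to \eqref{crossover}. Recall that $\log(1/r_n)$ is bounded below. If $\beta\le\kappa$, the claim is therefore contained in Theorem \ref{general}, so we assume that $\kappa<\beta$. If $r_n<e^{-\beta x_n^2}$, the minimum in \eqref{crossover} equals $\beta x_n^2$, and the required lower bound on the probability is \eqref{lowerbound}. Otherwise it follows from \eqref{lowerbound} together with Lemma \ref{cluster-lemma} for $M=\beta$, $\ell=n$ and $y=x_n^2$.

For the upper bound, fix $0<t<\kappa$, $0<t_1<\beta$ and $\theta\in(0,1)$. Choose $\eps$ so small that Lemma \ref{decay-lemma}(ii) applies to $t$ and $t_1$, and Lemma \ref{low-lemma} applies to $t/(1-\theta)$. With $y=\theta x_n^2$, the argument for \eqref{union} gives
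\[
\prob(R_n\ge x_n)\le Ce^{-cn}+\sum_j\big(I_1(b_j)+I_2(b_j)\big),
\]
where
\[
I_1(b)=\prob(G_n\ge y,\ T>n)\qquad\text{and}\qquad I_2(b)=\prob(G_n\ge y,\ T\le n).
\]
We treat $I_1$ as in Section \ref{upper-section}, using part (ii) of Lemma \ref{decay-lemma} in place of part (i). This yields $\sum_jI_1(b_j)\le Ce^{-t_1y}$.

To bound $I_2$ we split according to the block that contains $T$. Since $G_T\le G_{T-1}+1$ when $T\ge1$, H\"older's inequality and Lemma \ref{low-lemma} give
\[
\E[e^{tG_T};\,T\le m\wedge n]\le C\prob(T\le n)^\theta\le C(np(1/b))^\theta.
\]
If $m<n$ and $b|z|\le\eps$, the same argument and \eqref{exceed} give
\[
\E_z[e^{tG_T};\,m<T\le2m]\le C\big(m\rho^m+mp(1/b)\big)^\theta\le C(np(1/b))^\theta.
\]
Here we used that $p(1/b)$ decays only polynomially in $m$. For $1\le i<n/m$, we use Lemma \ref{decay-lemma}(ii) up to time $(i-1)m$, the last display from then until $T$, and Lemma \ref{decay-lemma}(i) after $T$. We obtain
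\[
\E\big[e^{tG_n};\,im<T\le(i+1)m\wedge n\big]\le Ce^{-ci}(np(1/b))^\theta e^{-c(n/m-i)}.
\]
The block $[0,m]$ obeys the same bound with $i=0$. Summing over $i$ and decreasing $c$, we find
\[
I_2(b)\le Ce^{-ty}e^{-cn/m}(np(1/b))^\theta.
\]
The sequence $p(a_k)$ is regularly varying with negative index. By Potter's bounds there are $s_1,s_2>0$ such that $np(1/b)\le Cr_n((n/m)^{s_1}+(n/m)^{s_2})$. Hence \eqref{summable} gives $\sum_jI_2(b_j)\le Cr_n^\theta e^{-ty}$. Altogether,
\[
\prob(R_n\ge x_n)\le C\Big(e^{-cn}+e^{-\theta t_1x_n^2}+\big(r_ne^{-tx_n^2}\big)^\theta\Big).
\]
The first term is negligible because $x_n^2\ll n$. Letting $\theta\uparrow1$, $t\uparrow\kappa$ and $t_1\uparrow\beta$ proves \eqref{crossover}.

\section{Proof of Theorem \ref{models}}\label{model-section}
\subsection{Weak convergence}
The sequence $\{X_n\}$ is called regularly varying with index $\alpha$ if, for every $r\ge0$, the law of $(X_0,\dots,X_r)/u$ given $|X_0|>u$ converges as $u\to\infty$ to that of $Y(\Theta_0,\dots,\Theta_r)$. Here $Y$ is independent of $\{\Theta_k\}$, $|\Theta_0|=1$, and $\prob(Y>y)=y^{-\alpha}$ for $y\ge1$. Part (i) of the next lemma is a version of the limit theorem of \cite{MMW1}. We prove it under (A1), by the telescoping method used in \cite{BJMW,MMW1}.

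\begin{lemma}\label{stable-lemma}
Assume (A1) and $p(u)=O(\prob(|X_0|>u))$.
\begin{enumerate}[label=(\roman*)]
\item Let $\{X_n\}$ be regularly varying with index $\alpha\in(0,2)$, let $\alpha-1<q<\alpha$, and let $n\prob(|X_0|>a_n)\to1$. Suppose that $n\E\sin(X_0/a_n)$ has a finite limit $\nu$. Then (A3) holds. For $u\in\R$, $v\ge0$ and $\chi(x)=iux-vx^2$, we have $\E e^{iu\xi-v\zeta}=e^{\Lambda}$, where
\begin{align}\label{Lambda}
\Lambda=iu\nu+\int_0^\infty\E\Big[\big(e^{\chi(y\Theta_0)}-1\big)e^{\sum_{k\ge1}\chi(y\Theta_k)}-iu\sin(y\Theta_0)\Big]\frac{\alpha\,dy}{y^{1+\alpha}}.
\end{align}
\item If $q=1$ and $\prob(|X_0|>u)\sim c_0u^{-2}$ with $c_0>0$, then $V_n^2/(n\log n)\to c_0$ in probability.
\end{enumerate}
\end{lemma}
By Karamata's theorem, the limit $\nu$ exists if $\alpha<1$, or if $\alpha>1$ and $\E X_0=0$.
\begin{proof}
Let $e_k=e^{\chi(X_k/a_n)}$ and $\phi_j=\E[e_1\cdots e_j]$, so that $\phi_{j+1}-\phi_j=\E[(e_0-1)e_1\cdots e_j]$. We restart the recursion at time $r\le j$ from an independent stationary state. The function $e^\chi$ is Lipschitz and bounded by one, and (A1) implies $\E_z|Z_r|^q\le C(\rho^r|z|^q+1)$. As in \eqref{Delta}, we therefore get
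\begin{align}\label{telescope}
\big|n(\phi_{j+1}-\phi_j)-\Lambda_{r,n}\phi_{j-r}\big|\le Cna_n^{-q}\,\E\big[|e_0-1|(\rho^r|Z_0|^q+1)\big],
\end{align}
where $\Lambda_{r,n}=n\E[(e_0-1)e_1\cdots e_r]$.

In case (i) we have $|e_0-1|\le C\min\{1,|X_0|/a_n\}$. Since $q<\alpha<1+q$, Karamata's theorem and the tail bound for $|X_0|\vee|Z_0|$ show that the right side of \eqref{telescope} is at most $C\rho^r+o(1)$. Next,
\[
\big|(e_0-1)e_1\cdots e_r-iu\sin(X_0/a_n)\big|\le C_r\min\{1,|X_0|/a_n\}\min\Big\{1,\max_{0\le k\le r}|X_k|/a_n\Big\}.
\]
Take the expectation of the right side over $\{|X_0|\le\delta a_n\}$ and multiply by $n$. The upper limit of the result is at most $C_r\int_0^\infty(\delta\wedge y)(1\wedge y)y^{-1-\alpha}dy$, which tends to zero with $\delta$. Regular variation now gives $\Lambda_{r,n}\to\Lambda_r$, where $\Lambda_r$ is \eqref{Lambda} with the sum restricted to $k\le r$.

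By (A1) we also have $\E_z|X_k|^q\le C(\rho^k|z|^q+1)$. Karamata's theorem and Fatou's lemma then give $\E|\Theta_k|^q\le C\rho^k$. So the expectation in \eqref{Lambda} is $O(\min\{1,y^{1+q}\})$, uniformly in $r$ and locally uniformly in $(u,v)$. Hence $\Lambda_r\to\Lambda$, and $\Lambda$ is continuous in $(u,v)$.

The case $r=0$ of \eqref{telescope} shows that $|\phi_{j+1}-\phi_j|\le C/n$. Summing \eqref{telescope} over $j$, and letting first $n$ and then $r$ tend to infinity, we get
\[
\phi_j=1+\frac\Lambda n\sum_{i<j}\phi_i+o(1)\qquad\text{uniformly in }j\le n.
\]
By Gronwall's lemma $\phi_n\to e^\Lambda$, which proves the joint convergence. For $u=0$ we have $\Lambda=-cv^{\alpha/2}$ with $c>0$, so $\zeta>0$ a.s.

In case (ii) take $u=0$, $r=0$ and $a_n^2=n\log n$. Now $|e_0-1|\le C\min\{1,X_0^2/a_n^2\}$, so the right side of \eqref{telescope} is $O(n/a_n^2)=o(1)$. Since $\Lambda_{0,n}\to-c_0v$, we get $\phi_n\to e^{-c_0v}$.
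\end{proof}

\subsection{The assumptions for \eqref{SRE} and \eqref{GARCH}}
We take $\cK=[0,\infty)$ for \eqref{GARCH}, and for \eqref{SRE} when $A,B\ge0$. Otherwise $\cK=\R$. Assumption (A4) holds with $H(z,U)=(Az,Az)$ for \eqref{SRE} and $H(z,U)=(Az,Uz)$ for \eqref{GARCH}. In both models $Z_1^z$ is $|A_1|$-Lipschitz in $z$. Take $q\in(0,\alpha)$ if $(K_\alpha)$ holds with $\alpha\le1$, and $q=1$ otherwise. Then $\E|A|^q<1$, so the stationary solution exists and (A1) holds.

Assumption (A2) is trivial for \eqref{SRE}. For \eqref{GARCH} we have $\lambda_2<1$, and under $\prob_z$
\[
Z_N^2\le\frac\omega{1-\lambda_2}+\lambda_1V_N^2+\lambda_2^Nz^2\qquad\text{and}\qquad V_N^2\ge\lambda_2^Nz^2\max_{k\le N}U_k^2.
\]
Since $\prob(\max_{k\le N}U_k^2\le1/2)\to0$, (A2) follows.

Under $(K_\alpha)$, the Kesten--Goldie theorem \cite[Theorem 4.1]{Goldie} states that $u^\alpha\prob(\pm Z_0>u)\to c_\pm$ with $0<c_++c_-<\infty$. For \eqref{GARCH} it is applied to $Z_n^2=A_n^2Z_{n-1}^2+\omega$. For $k\ge1$, the variable $X_k$ differs from $Y_kZ_0$ by a variable with finite moment of order $\alpha$, where $Y_k=A_1\cdots A_k$ for \eqref{SRE} and $Y_k=A_1\cdots A_{k-1}U_k$ for \eqref{GARCH}. The $Y_k$ are independent of $Z_0$ and have finite moments of order $\alpha$. By dominated convergence, $\{X_n\}$ is regularly varying and $\prob(|X_1|>u)\sim\E|Y_1|^\alpha p(u)$.

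Moreover, $\log|A|$ is non-arithmetic and takes both signs, so the closed additive semigroup generated by its support is $\R$. Using each factor twice, we see that the products of points in the support of $A$ are dense in $(0,\infty)$. They are dense in $\R$ if $\prob(A<0)>0$. Thus, in the cases of Theorem \ref{models} where $(K_\alpha)$ is assumed, Theorem \ref{scalar} applies as soon as (A3) holds.

Let $\alpha<2$. For \eqref{GARCH} the limit $\nu$ exists also when $\alpha=1$, because $\E\sin(yU)=O(\min\{1,y^2\})$. So Lemma \ref{stable-lemma}(i) gives (A3), and $r_n$ has a positive limit. By the first part of Theorem \ref{scalar}, $\beta\le\kappa$. This proves case 2, and case 1 for $\alpha<2$.

In the remaining cases the variance is finite or $(K_2)$ holds, and we take $a_n^2=n$ or $a_n^2=n\log n$ respectively. Then $r_n\to0$. Put $\mu=\E A$ for \eqref{SRE} and $\mu=0$ for \eqref{GARCH}, so that $|\mu|<1$. The variables $X_k'=X_k-\mu X_{k-1}$ are martingale differences, and $(1-\mu)S_n-\sum_{k\le n}X_k'$ is tight. There is a constant $\zeta>0$ such that, in probability,
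\[
V_n^2/a_n^2\to\zeta\qquad\text{and}\qquad\sum_{k\le n}(X_k')^2/a_n^2\to(1-\mu^2)\zeta.
\]
For finite variance this is the ergodic theorem. Under $(K_2)$ it is Lemma \ref{stable-lemma}(ii), applied to $X$ and to $X'$. Here we use that for \eqref{SRE} we have $X_k'=(A_k-\mu)Z_{k-1}+B_k-\E B$ and $\E(A-\mu)^2=1-\mu^2$. In both cases $\E\max_{k\le n}|X_k'|=o(a_n)$. This bound and the convergence of the squares are the hypotheses of the martingale central limit theorem \cite{Helland}, which gives $\sum_{k\le n}X_k'/a_n\xrightarrow{d}N(0,(1-\mu^2)\zeta)$. Hence (A3) holds and $\beta=(1-\mu)/(2(1+\mu))$.

If \eqref{SRE} satisfies $(K_\alpha)$ with $\alpha>2$, then $r_n\sim cn^{1-\alpha/2}$, so \eqref{transition} follows from \eqref{crossover}.

\subsection{Comparison of the exponents}
\emph{The process \eqref{GARCH} with $\lambda_1+\lambda_2\le1$.} We use Delyon's inequality \cite{Delyon}, which states that $e^{x-x^2/6}\le1+x+x^2/3$ for all real $x$. It shows that
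\[
M_n=\exp\sum_{k=1}^n\big(\hat X_k-\hat X_k^2/6-\hat Z_{k-1}^2/3\big)
\]
is a supermartingale. Summing the identity $\hat Z_k^2=\lambda_1\hat X_k^2+\lambda_2\hat Z_{k-1}^2$ gives
\[
\sum_{k=1}^n\hat Z_{k-1}^2\le\frac{y^2}{1-\lambda_2}+\sum_{k=1}^n\hat X_k^2\qquad P_y\text{-a.s.}
\]
Hence $e^{\Gamma_n/2}\le M_n\exp(y^2/(3(1-\lambda_2)))$. By the maximal inequality, $P_y(\sup_k\Gamma_k\ge h)\le Ce^{-h/2}$ uniformly for $y$ in a compact set. Lemma \ref{compact-lemma} now shows that $\kappa\ge1/2=\beta$. This completes case 1.

\medskip
\emph{The process \eqref{SRE} with $\mu=\E A\in[0,1)$ and $\E A^2\le1$.} Let $w=(1+\mu+\mu^2)/3$, and define
\[
f_1(s)=1+s+ws^2\qquad\text{and}\qquad f_\mu(s)=1+\mu s+ws^2.
\]
Both functions are at least $1/4$. We claim that
\begin{align}\label{elementary}
\exp\Big((1-\mu)s-\frac{1-\mu^2}2s^2\Big)f_\mu(s)\le f_1(s)\qquad\text{for all }s\in\R.
\end{align}
Let $\varphi$ be the logarithm of the right side minus the logarithm of the left side. Using $(1+\mu)^2=3w+\mu$, we compute
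\begin{align*}
\frac{\varphi'(s)}{1-\mu}&=\frac{1-ws^2}{f_1(s)f_\mu(s)}-1+(1+\mu)s\\
&=\frac{s^3\big[(1+\mu)(w+\mu)+w(2w+\mu)s+(1+\mu)w^2s^2\big]}{f_1(s)f_\mu(s)}.
\end{align*}
The quadratic in brackets has discriminant $-w^2(8w^2+12w\mu+3\mu^2)<0$. So $\varphi$ attains its minimum at $s=0$, where it vanishes, and \eqref{elementary} follows.

The exponent in \eqref{elementary} equals $\beta g((1+\mu)s)$, and $\E f_1(As)\le f_\mu(s)$. Therefore $e^{\beta\Gamma_n}f_\mu(\hat Z_n/(1+\mu))$ is a supermartingale. Its value at time one is a bounded function of $\hat Z_1$. Thus $\sup_{n,y}E_ye^{\beta\Gamma_n}<\infty$, and $\kappa\ge\beta$ by \eqref{kappa}. This proves case 3.

\medskip
\emph{ARMA processes.} Write $X_n=\sum_{j\ge0}\psi_jU_{n-j}$ with $\psi_0=1$, and let $d\ge1$ be at least as large as both orders. We use the usual state vector of predictors, $Z_n=(\sum_{j\ge i}\psi_jU_{n+i-j})_{i=1}^d$. Then
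\[
X_n=(Z_{n-1})_1+U_n\qquad\text{and}\qquad Z_n=\Phi Z_{n-1}+(\psi_1,\dots,\psi_d)U_n,
\]
where the companion matrix $\Phi$ has spectral radius less than one. Assumption (A4) is clear, and so is (A1) for every $q$. We have $X_k^z=z_k+X_k^0$ for $k\le d$ and $Z_d^z=\Phi^dz+Z_d^0$, which gives (A2) with $N=d$. For finite variance, (A3) follows from the ergodic theorem and the tightness of $S_n-(\sum_j\psi_j)\sum_{k\le n}U_k$. For regularly varying noise it follows from Lemma \ref{stable-lemma}(i). Indeed, moving averages of such noise with geometrically decaying coefficients are regularly varying sequences, with tails proportional to that of the noise \cite{DR}.

The homogeneous chain is deterministic, with $(\hat X_1,\dots,\hat X_d)=y$ and $\sum_k|\hat X_k|\le C|y|$. Hence $\Gamma_n\le2C|y|-|y|^2\le C^2$ for $n\ge d$, while $\Gamma_n\le d$ for $n<d$. So $\kappa=\infty$, which proves case 4.

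\medskip
\emph{Recursions with $\kappa<\beta/2$.} In \eqref{SRE} let $B=1$. Let $A=1$ with probability $1/20$, and otherwise let $A$ be uniform on $[-1-\delta,-9/10]$. For any $\alpha_0>2$, we have $\E|A|^{\alpha_0}<1$ if $\delta>0$ is small, and then $(K_\alpha)$ holds with some $\alpha>\alpha_0$. Since $\E A\le-0.85$, formula \eqref{betaSRE} gives $\beta>6$. On the event $A_1=\dots=A_n=1$, the homogeneous chain started at $1$ has $\Gamma_n=n$. Thus $E_1e^{t\Gamma_n}\ge(e^t/20)^n$, and $\kappa\le\log20<3$. This completes the proof of Theorem \ref{models}.

\end{document}
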